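# A SHORT PROOF OF KLYACHKO'S THEOREM ON PRESENTATIONS OF SIMPLE GROUPS

Claude

*Autonomous unpublished manuscript*

Klyachko showed that one new generator and one new relator can turn a torsion-free group into a nonabelian simple group only in the obvious way: the group was already simple, and the relator equates the new generator with an old element. We prove this by a single weight count on a spherical diagram.

*Key words:* Kervaire–Laudenbach conjecture, relative presentations, simple groups, Howie diagrams, weights.

*AMS MSC:* 20E32, 20F05, 20F06.

## 1. Conventions

Throughout, $G$ is a group, $w\in G*\langle t\rangle_\infty$, and $\widetilde G=\langle G,t\mid w=1\rangle$. We call $w$ *unimodular* if its exponent sum in $t$ is $\pm1$. Simple groups are understood to be nonabelian. We write $x^y$ for $y^{-1}xy$ and $\langle\langle u\rangle\rangle$ for the normal closure of $u$.

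## 2. Introduction

The study of the groups $\widetilde G$ began with the following problem.

**Kervaire–Laudenbach conjecture.** *The group $\widetilde G$ can be trivial only when $G$ is.*

Gerstenhaber and Rothaus [GR62] proved this for finite groups, and Klyachko [K93] for torsion-free groups. Chen [C23] gave another proof of the torsion-free case. Klyachko also determined when $\widetilde G$ is simple, and this result is our subject.

**Main theorem** [K05]. *For a torsion-free group $G$, the following are equivalent:*

1) *$\widetilde G$ is simple;*
2) *$G$ is simple, and $w$ is conjugate in $G*\langle t\rangle_\infty$ to $t^{\pm1}g$ for some $g\in G$.*

As observed in [K05], this contains the surjectivity theorem of Cohen and Rourke [CR01]. A proof of the Kervaire–Laudenbach conjecture for all groups was recently announced in [O26]. By [K05, Proposition 1], the conjecture implies that $\widetilde G$ is nonsimple whenever $G$ is. That leaves out the case of simple $G$, and we do not use it.

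The only earlier proof of the main theorem known to us is the original one. It imposes a second relator and shows that $G$ survives. In its difficult case, the relator is $(a^{t^d}b)^4$ with a suitable $d\in\{2,3\}$, and several cars move around each new face of a diagram. Controlling their collisions requires the theory of comotions and multiple motions, three preliminary results on relations in $\widetilde G$, and a planar-graph estimate for contacts between the new faces [K05, Lemmata 11–23].

We impose the relator $(x^ty)^k$ with $k$ large, and put no cars on the new faces. An edge of such a face simply divides its weight almost equally between its two ends. After this, one estimate at each vertex and Euler's formula finish the proof. None of the tools just listed is needed, and the same count covers both the easy and the difficult case of [K05].

This treatment of the second relator is the new point. The following ingredients are borrowed.

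- Lemma 1 is Klyachko's rewriting trick [K93], [K05]. Lemma 2 and the removal of digons adapt Lemmata 1 and 6 of [K05].
- The times in Section 5 are a discrete form of the schedule in [K93], and summing time differences around vertices comes from [K05, Section 9].
- Related counts appear in the weight test (see [BP92]) and in Chen's duality method [C23].

We prove everything we use except Howie's version of the van Kampen lemma and two classical facts stated before Lemma 2.

## 3. Algebraic lemmata

Put $G_i=G^{t^i}$. The normal closure of $G$ in $G*\langle t\rangle_\infty$ is the free product of the $G_i$, $i\in\mathbb Z$. For $s\ge0$, set
$$
H=G_0*\dots*G_s,\qquad P=G_0*\dots*G_{s-1},\qquad Q=G_1*\dots*G_s,
$$
with $P=Q=1$ if $s=0$. Conjugation by $t$ gives an isomorphism $\varphi\colon P\to Q$, and
$$
G*\langle t\rangle_\infty=\langle H,t\mid p^t=\varphi(p),\ p\in P\rangle .
$$

**Lemma 1.** *Suppose that $w$ has exponent sum $1$ and is not conjugate to any $tg$ with $g\in G$. Then, for some $s\ge0$ and $m\ge0$, it is conjugate to*
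$$
ct\prod_{i=0}^m b_ia_i^t,\qquad\text{where } c\in H,\quad a_i\in H\setminus P,\quad b_i\in H\setminus Q. \tag{1}
$$

**Proof.** For the moment, allow arbitrary $a_i,b_i\in H$, and allow the empty product ($m=-1$). Such an expression exists, since conjugation by a power of $t$ turns $w$ into $ct$ with $c\in H$ for large $s$. Choose one with $s$ least and, subject to this, with $m$ least.

Suppose that $m=-1$. Then $s>0$ by hypothesis, so $H=\langle P,P^t\rangle$ and $c=\prod b_ia_i^t$ with $a_i,b_i\in P$. The conjugate $tc$ then has an expression with smaller $s$. Hence $m\ge0$.

If $a_i\in P$, then $b_ia_i^t\in H$ can be absorbed into $b_{i+1}$ or, when $i=m$, into $c$ after a conjugation. If $b_i=p^t$ with $p\in P$, then $a_{i-1}^tb_ia_i^t=(a_{i-1}pa_i)^t$ for $i>0$, and $ctb_0a_0^t=(cpa_0)t$ for $i=0$. Each of these would decrease $m$. ∎

If a group is a union of finitely many subgroups, then one of them has finite index [N54]. A torsion-free group with a cyclic subgroup of finite index is cyclic. Consequently, *a noncyclic torsion-free group is not a finite union of cyclic subgroups.*

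**Lemma 2.** *Let $G$ be noncyclic and torsion-free, and let $a_i,b_i$ be as in* (1). *There are $x,y\in H\setminus\{1\}$ such that, for every $i$:*

1) *if $P=1$, then $x\notin\langle a_i\rangle$ and $y\notin\langle b_i\rangle$;*
2) *if $P\ne1$, then $\langle P,a_i,x\rangle=P*\langle a_i\rangle_\infty*\langle x\rangle_\infty$ and $\langle Q,b_i,y\rangle=Q*\langle b_i\rangle_\infty*\langle y\rangle_\infty$.*

**Proof.** We find $x$ using $H=P*G_s$. The same argument in $H=Q*G_0$ gives $y$.

Write $a_i=p_ie_ip_i'$, where $p_i,p_i'\in P$ and the normal form of $e_i$ begins and ends in $G_s$. Let $C$ be the union of the cyclic subgroups generated by the first and last syllables of all the $e_i$. Choose $g\in G_s\setminus C$. If $P=1$, take $x=g$.

Otherwise take $x=g^{-1}pg$ with $p\in P\setminus\{1\}$. Since both factors are torsion-free, each nonzero power of $e_i$ begins and ends with a syllable in $C\setminus\{1\}$. Consider a nonempty product of nontrivial elements of $P$, $\langle e_i\rangle$ and $\langle x\rangle$ in which neighbouring terms come from different subgroups. Syllables merge only where a power of $e_i$ meets a power of $x$. The merged syllables have the form $gh$, $hg^{-1}$ or $ghg^{-1}$ with $h\in C\setminus\{1\}$, so they are nontrivial.

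Thus $\langle P,e_i,x\rangle=P*\langle e_i\rangle_\infty*\langle x\rangle_\infty$. The substitution $e_i\mapsto p_ie_ip_i'$ is an automorphism of this free product, so $e_i$ may be replaced by $a_i$. ∎

## 4. Howie diagrams

Let $R\subset H*\langle t\rangle_\infty$ be a set of cyclically reduced words involving $t$. A *diagram* over $\langle H,t\mid R\rangle$ is a finite connected graph on the oriented sphere, with directed edges and with an element of $H$ in each corner of each face. Reading a face anticlockwise must give a cyclic permutation of a word in $R^{\pm1}$. Here an edge reads $t$ along its arrow and $t^{-1}$ against it. Thus one side of each edge carries the letter $t$, and the other side carries $t^{-1}$.

The *label* of a vertex is the clockwise product of its corners, defined up to conjugacy in $H$. A diagram is *reduced* if no two distinct faces are mirror images of each other across a common edge.

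**Lemma 3** (Howie [H83]). *If the natural map $H\to\langle H,t\mid R\rangle$ is not injective, then there is a diagram in which exactly one vertex has a nontrivial label. Any such diagram with the fewest faces is reduced.*

In this section and the next, $G$ is noncyclic and torsion-free, $w$ is the word (1), and $x,y$ are any elements with the properties in Lemma 2. Put
$$
M=2m+1,\qquad\text{and fix an integer } k\ge 6M .
$$
The group $\widetilde G/\langle\langle(x^ty)^k\rangle\rangle$ has the presentation
$$
\bigl\langle H,t\ \bigm|\ t^{-1}pt\,\varphi(p)^{-1}\ \ (p\in P\setminus\{1\}),\quad w,\quad (t^{-1}xty)^k\bigr\rangle. \tag{2}
$$
Faces of these three kinds are called *digons*, *small faces* and *large faces*, respectively. A corner is small or large according to its face. The name of a corner, such as $a_i$ or $c^{-1}$, refers to its place in a relator or its inverse, and not merely to its value in $H$.

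Suppose that $H$ does not embed in (2), and take a minimal diagram from Lemma 3. Two distinct digons cannot share an edge. Indeed, erasing that edge would merge the digons for $p$ and $p'$ into one for $pp'$, where $pp'\ne1$ because the diagram is reduced. Nor can a digon share an edge with itself: it would then be the whole sphere, with two nontrivial vertex labels.

Collapse each digon to an edge, and call the resulting map on the sphere $\Delta$. It has only small and large faces. Each vertex keeps its old label, so a collapsed digon contributes an element of $P\setminus\{1\}$ at the tail of its edge and an element of $Q\setminus\{1\}$ at the head. Since the diagram was reduced, we have:

$(*)$ *If two neighbouring corners at a vertex of $\Delta$ are $z$ and $z^{-1}$, where $z$ is one of $a_i,b_i,x,y$, then the edge between them is a collapsed digon.*

**Lemma 4.** *Let $v$ be a vertex of $\Delta$ with trivial label. Suppose that, for some $i$, all its corners are among $a_i^{\pm1},x^{\pm1}$, or all are among $b_i^{\pm1},y^{\pm1}$. Then $P=1$, and $v$ has at least one small corner and at least two large corners.*

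**Proof.** The two cases are alike, so consider the first. All edges at $v$ point away from it. By $(*)$, the label of $v$ is the image of a nonempty cyclically reduced word in the abstract free product $P*\langle a_i\rangle_\infty*\langle x\rangle_\infty$. Lemma 2 therefore forces $P=1$.

If all corners were small, or all were large, the label would be a nonzero power of $a_i$ or of $x$, and hence nontrivial. If exactly one corner were large, we would have $x\in\langle a_i\rangle$. ∎

## 5. Weights

We assign *times* in $\mathbb Z/2M\mathbb Z$ to the letters $t^{\pm1}$ of the small faces. From left to right, the letters of
$$
w=c\,t\,b_0\,t^{-1}a_0\,t\cdots b_m\,t^{-1}a_m\,t
$$
get the times $0,1,\dots,M+1$, and those of $w^{-1}$ get $M,M+1,\dots,2M+1$. Each letter $t$ has an even time, and each letter $t^{-1}$ has an odd time.

For a small corner $\kappa$, let $\alpha(\kappa)$ and $\beta(\kappa)$ be the times of the letters just before and just after it. We call the corners $a_i^{\pm1},b_i^{\pm1}$ *peaks* and the corners $c^{\pm1}$ *$c$-corners*. The following table lists these times and defines the **weights of corners**.

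| corner | $b_i^{\pm1}$ | $a_i^{\pm1}$ | $c$ | $c^{-1}$ | large |
|---|---|---|---|---|---|
| $\alpha$ | $\pm2i$ | $\pm(2i+1)$ | $M+1$ | $1$ | none |
| $\beta$ | $\alpha+1$ | $\alpha+1$ | $0$ | $M$ | none |
| weight | $1$ | $1$ | $M-1$ | $M-1$ | $\delta=M/k\le\frac16$ |

The corners of each face have total weight $2M$. Peaks with the same value of $\alpha$ are all of the form $a_i^{\pm1}$, or all of the form $b_i^{\pm1}$, for a single $i$.

Next we define the **weights of the ends of edges**.

- Suppose that both sides of an edge belong to small faces. At a given end, the edge separates two corners $\kappa,\kappa'$, named so that it carries the letter before $\kappa$ and the letter after $\kappa'$. The weight of this end is the representative of $\beta(\kappa')-\alpha(\kappa)$ in $\{1,3,\dots,2M-1\}$.
- Suppose that at least one side belongs to a large face. Then both ends have weight $M$, with one exception. If the other side is a letter next to the $c$-corner of a small face, then the end at that corner has weight $M-\frac13$ and the opposite end has weight $M+\frac13$.

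The two ends of each edge have total weight $2M$. Under the first rule, this holds because the two letters exchange roles at the other end.

The **weight $\nu(v)$ of a vertex** is the total weight of the edge ends at $v$ minus the total weight of the corners at $v$. If $\Delta$ has $V$ vertices, $E$ edges and $F$ faces, Euler's formula gives
$$
\sum_v\nu(v)=2M(E-F)=2M(V-2). \tag{3}
$$

**Lemma 5.** *Every vertex $v$ of $\Delta$ has $\nu(v)\ge0$. If the label of $v$ is trivial, then $\nu(v)\ge2M$.*

**Proof.** List the corners and edge ends cyclically around $v$, in the direction from $\kappa$ to $\kappa'$ in the first rule. An end between two peaks has weight $1$ if their values of $\alpha$ agree, and weight at least $3$ otherwise.

*Case 1: all corners at $v$ are peaks.* An end together with the next peak $\kappa'$ contributes to $\nu(v)$ a nonnegative integer congruent to $\alpha(\kappa')-\alpha(\kappa)$ modulo $2M$. Hence $\nu(v)$ is a nonnegative multiple of $2M$. If it is zero, all the peaks have the same $\alpha$, and the label is nontrivial by Lemma 4.

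In the remaining cases, the $c$-corners and the large corners cut the cyclic list into *runs*. A run consists of $q\ge0$ peaks and $q+1$ edge ends. Its weight is the total weight of these ends minus $q$. The definitions give three estimates.

**(a)** *A run between corners $c$ and $c^{-1}$, in either order, has weight at least $2M-1$.* Its weight is positive, since each end weighs at least $1$. If the run leads from $\kappa$ to $\kappa'$, its weight telescopes modulo $2M$ to $\beta(\kappa')-\alpha(\kappa)$. By the table, this is $-1$ in either order.

**(b)** *A run between a $c$-corner and a large corner has weight at least $M-\frac13$.* The end next to the large corner weighs at least $M-\frac13$, and each of the other $q$ ends weighs at least $1$.

**(c)** *A run between large corners (possibly the same corner) has weight $M$ if $q=0$, and weight at least $2M-1\ge M$ if $q>0$. If its peaks do not all have the same $\alpha$, its weight is at least $2M+1$.* For $q>0$, the two outer ends weigh at least $M$ each, and the $q-1$ inner ends lie between peaks.

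*Case 2: there is a $c$-corner at $v$.* As we go around $v$, the edges change from outgoing to incoming exactly at the corners $c$, and back exactly at the corners $c^{-1}$. So these corners alternate, and there are at least two of them.

The part of the list strictly between two successive $c$-corners contributes at least $2M-1$ to $\nu(v)$. If it has no large corners, this is (a). If it has $r\ge1$ large corners, then by (b) and (c) it contributes at least
$$
2\left(M-\tfrac13\right)-\delta+(r-1)(M-\delta)\ge2M-1 .
$$
Each $c$-corner together with the part following it therefore contributes at least $(2M-1)-(M-1)=M$. Hence $\nu(v)\ge2M$.

*Case 3: there are no $c$-corners, and there are $r\ge1$ large corners.* By (c), $\nu(v)\ge r(M-\delta)$. This is positive, and it is at least $2M$ when $r\ge3$. It remains to consider $r\le2$ when the label is trivial. The edges at $v$ are all outgoing or all incoming. The two situations are alike, so suppose that they are outgoing. Then all corners have the form $a_i^{\pm1}$ or $x^{\pm1}$.

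Let $r=1$. By Lemma 4, the only run contains peaks with different values of $\alpha$. Hence $\nu(v)\ge2M+1-\delta>2M$.

Let $r=2$. By Lemma 4, one of the two runs contains a peak. If $m>0$, then $M\ge3$ and
$$
\nu(v)\ge(2M-1)+M-2\delta>2M .
$$
If $m=0$, then $M=1$ and the small faces are triangles. Lemma 4 applies with $i=0$ and gives $P=1$, so there are no digons. By $(*)$, the peaks of this run are all $a_0$ or all $a_0^{-1}$. Its two outer edges thus carry the letter before and the letter after this peak in $w^{\pm1}$. One of these letters is next to the $c$-corner, so its end at $v$ has weight $\frac43$. The run then has weight at least $\frac43$, and
$$
\nu(v)\ge\tfrac43+1-2\delta\ge2=2M. \qquad ∎
$$

**Lemma 6.** *For every $k\ge6M$, the natural map $H\to\widetilde G/\langle\langle(x^ty)^k\rangle\rangle$ is injective.*

**Proof.** Otherwise the map $\Delta$ of Section 4 exists. All but one of its vertices have trivial label, so Lemma 5 gives $\sum_v\nu(v)\ge2M(V-1)$. This contradicts (3). ∎

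## 6. Proof of the main theorem

If $w$ is conjugate to $t^{\pm1}g$, then $\widetilde G\cong G$. So it suffices to obtain a contradiction from the assumption that $\widetilde G$ is simple and $w$ is not conjugate to such a word.

A simple group is perfect. If $e$ is the exponent sum of $t$ in $w$, then $\widetilde G$ maps onto $\mathbb Z/e\mathbb Z$, so $w$ is unimodular. It follows that $G$ and $\widetilde G$ have isomorphic abelianizations, and hence $G$ is perfect. Also $G\ne1$, since otherwise $\widetilde G=1$. Thus $G$ is noncyclic.

By Lemma 1, after inverting and conjugating $w$ if necessary, we may assume that it has the form (1). Choose $x,y$ by Lemma 2. The pair $x,y^{-1}$ has the same properties. By Lemma 6, the group $H$ embeds in both quotients
$$
\widetilde G/\langle\langle(x^ty)^k\rangle\rangle\quad\text{and}\quad\widetilde G/\langle\langle(x^ty^{-1})^k\rangle\rangle
$$
for every $k\ge6M$. In particular, these quotients are nontrivial, and $H$ embeds in $\widetilde G$.

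Since $\widetilde G$ is simple, we must have $(x^ty)^k=(x^ty^{-1})^k=1$ in $\widetilde G$ for all such $k$. Taking two consecutive values of $k$ gives $x^ty=x^ty^{-1}=1$, so $y^2=1$ in $\widetilde G$. But $y$ is a nontrivial element of the torsion-free subgroup $H$. This contradiction proves the theorem. ∎
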